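\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\tP}{\widetilde{P}}

\title{Heat kernels of non-local Schr\"odinger operators:\\
optimal assumptions for the Kato class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

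\begin{abstract}
Let $\cL$ be a symmetric L\'evy operator on $\Rd$ whose jump density is comparable
to a radial non-increasing function. We ask when the heat kernel of $\cL+q$ is
comparable with that of $\cL$, locally in time, for every $q$ in the Kato class.
Grzywny, Kaleta and Sztonyk proved this under a convolution condition on the large
jumps and a two-sided scaling condition on the small ones. We show that nothing has
to be assumed about the decay of the large jumps, and we find the exact condition on
the small jumps for $d\geq3$. It is two-sided scaling if $d\geq4$, and lower scaling
alone if $d=3$. Lower scaling also suffices for $d\leq2$. In every dimension we
characterize the operators for which the potential of $q$ along bridges is bounded by
a constant times the Kato norm of $q$.
\end{abstract}

\section{Introduction}

Fix $d\in\N$, write $B_r=B(0,r)$, and let
$$
 \cL\varphi(x)=\int_{\Rd}\big(\varphi(x+z)-\varphi(x)
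 -\one_{B_1}(z)\,z\cdot\nabla\varphi(x)\big)\nu(z)\,dz,\qquad \varphi\in C_c^2(\Rd).
$$
Throughout the paper $\nu$ is even, $\int(1\wedge|z|^2)\nu(z)\,dz<\infty$,
$\int\nu(z)\,dz=\infty$, and
\begin{equation}\label{profile}
 C_0^{-1}f(|z|)\leq\nu(z)\leq C_0f(|z|),\qquad z\neq0,
\end{equation}
for a non-increasing profile $f:(0,\infty)\to[0,\infty)$. The profile may be
discontinuous and may vanish for large arguments. Let $X$ be the L\'evy process with
generator $\cL$, started at $0$, and let $P_t$ and $p(t,\cdot)$ be its semigroup and
its densities. Our aim is to decide for which $\nu$ the kernel of
$$
 \tP_t\varphi(x)=\E\Big[\exp\Big(\int_0^tq(x+X_s)\,ds\Big)\varphi(x+X_t)\Big],
$$
that is, the heat kernel of $\cL+q$, is comparable with $p$ for all Kato potentials.

Put
$$
 K(r)=r^{-2}\int_{B_r}|z|^2\nu(z)\,dz,\qquad
 h(r)=\int_{\Rd}\Big(1\wedge\frac{|z|^2}{r^2}\Big)\nu(z)\,dz .
$$
The answer involves two conditions, and both concern only the small jumps.

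\begin{itemize}
\item[\textbf{(L)}] There is $C_1$ such that $h(r)\leq C_1K(r)$ for $0<r\leq1$.
\item[\textbf{(S)}] There are $r_0,C>0$ and $0<\alpha_1\leq\alpha_2<2$ such that
$f(r_0)>0$ and
$$
 C^{-1}\Big(\frac Rr\Big)^{d+\alpha_1}\leq\frac{f(r)}{f(R)}
 \leq C\Big(\frac Rr\Big)^{d+\alpha_2},\qquad 0<r\leq R\leq r_0 .
$$
\end{itemize}
Condition (L) says that the symbol of $\cL$ has weak lower scaling of positive order
at infinity, and it follows from (S); see \eqref{symbol} and Lemma~\ref{scaling}.
For a Borel function $q:\Rd\to\R$ let
$$
 N_q(t)=\sup_{x\in\Rd}\E\int_0^t|q(x+X_s)|\,ds .
$$
The Kato class $\cJ$ consists of all $q$ with $N_q(t)\to0$ as $t\to0$; see \cite{GS}
for other descriptions. Here is our first main result.

\begin{thm}\label{main}
Assume that (S) holds, or that $d\leq3$ and (L) holds. Let $q\in\cJ$. Then $\tP_t$
has a kernel $\tp:(0,\infty)\times\Rd\times\Rd\to(0,\infty)$ which is symmetric and
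jointly continuous in $(x,y)$ and satisfies the Chapman--Kolmogorov equation. For
$s\in\R$, $x\in\Rd$ and $\phi\in C_c^\infty(\R\times\Rd)$,
\begin{equation}\label{weak}
 \int_0^\infty\!\!\int_{\Rd}\tp(t,x,y)\,(\partial_t+\cL+q)\phi(s+t,y)\,dy\,dt
 =-\phi(s,x).
\end{equation}
For each $\eta\in(0,1)$ there is $t_\eta>0$ such that
\begin{equation}\label{est}
 (1-\eta)^m\leq\frac{\tp(t,x,y)}{p(t,y-x)}\leq(1+\eta)^m,
 \qquad m\in\N,\quad 0<t\leq mt_\eta,\quad x,y\in\Rd .
\end{equation}
\end{thm}

The closest earlier result is Theorem~1.1 of Grzywny, Kaleta and Sztonyk \cite{GKS}.
It treats positive continuous profiles which satisfy the convolution condition
\begin{equation}\label{A}
 \int_{|y|>1,\ |x-y|>1}f(|x-y|)f(|y|)\,dy\leq Cf(|x|),\qquad|x|\geq2,
\end{equation}
and (S) with $\alpha_2<2\wedge d$, and for which $r^df(r)$ decreases on $(0,2]$.
Theorem~\ref{main} contains it. Indeed, for such profiles the Kato class of
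\cite{GKS} equals $\cJ$ by \cite[Corollary~3.3]{GKS}, and \eqref{est} with
$m=\lceil t/t_\eta\rceil$ implies the upper bound stated there. We remove \eqref{A}
and the restriction $\alpha_2<d$, and for $d\leq3$ we remove the upper scaling as well.

For stable-like operators, comparability of $\tp$ and $p$ goes back to Song
\cite{Song} and to Bogdan, Hansen and Jakubowski \cite{BHJ}. The 3G inequality used in
\cite{BHJ} fails for light tails. The 4G inequalities of \cite{BS,BBS} replace it, but
they bound $\tp$ by a kernel larger than $p$. Stability of the form of heat kernel
bounds for symmetric Markov processes is studied in \cite{KKK}, and relativistic
operators with critical potentials in \cite{JKS}. For the Laplacian, the problem was
studied by Zhang \cite{Zhang}, Milman and Semenov \cite{MS}, Bogdan, Dziuba\'nski and
Szczypkowski \cite{BDS}, and Jakubowski and Szczypkowski \cite{JS}. In that case the
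Kato condition gives comparability if and only if $d\leq2$; see
\cite[Theorems~2--4]{JS}.

Our second main result shows that the remaining assumptions are needed. It uses the
condition
\begin{equation}\label{U}
 h(r)\leq C(R/r)^\gamma h(R),\quad 0<r\leq R\leq1,\qquad\text{for some }\gamma<d,
\end{equation}
which is automatic for $d\geq3$, with $\gamma=2$.

\begin{thm}\label{necessity}
Suppose that \eqref{U} holds and (L) fails, or that $d\geq4$ and (S) fails. Then there
is a compactly supported $q\in\cJ$, $q\leq0$, for which there are no $c,T>0$ such that
\begin{equation}\label{lower}
 \tP_t\varphi\geq c\,P_t\varphi,\qquad\varphi\geq0,\quad 0<t\leq T .
\end{equation}
Consequently, the conclusion of Theorem~\ref{main} holds for all $q\in\cJ$ if and only
if (L) holds when $d=3$, and if and only if (S) holds when $d\geq4$.
\end{thm}

The two theorems leave one case undecided: $d\leq2$ with both (L) and \eqref{U}
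failing. This requires a symbol which oscillates between order $0$ and order at
least $d$.

We give three groups of examples. Theorem~\ref{main} applies, for all $d$ and
$\alpha\in(0,2)$, to $f(r)=r^{-d-\alpha}\one_{\{r<1\}}$ and
$f(r)=r^{-d-\alpha}e^{-r^2}$, which violate \eqref{A}. If
$f(r)=r^{-d-2}\log^{-2}(1/r)$ for small $r$, then (L) holds and (S) fails, so all Kato
potentials give comparability precisely when $d\leq3$. This is one dimension more than
for the Laplacian. If $f(r)=r^{-d}$ for small $r$, then comparability fails for some
Kato potential in every dimension.

Both theorems come from estimates of the potential of $q$ along bridges,
$$
 S_q(t)=\sup_{x\in\Rd}\ \operatorname{ess\,sup}\
 \E\Big[\int_0^t|q(x+X_s)|\,ds\,\Big|\,X_t\Big].
$$
Clearly $N_q\leq S_q$. The property $S_q(0+)=0$ is the relative Kato condition of
\cite{BHJ}. The next theorem has no undecided case.

\begin{thm}\label{bridge}
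\textup{(1)} Constants $C,t_0>0$ such that
\begin{equation}\label{SN}
 S_q(t)\leq CN_q(t)\qquad\text{for all Borel $q$ and all $t\leq t_0$}
\end{equation}
exist if and only if (L) holds when $d\leq2$, and if and only if (S) holds when
$d\geq3$.

\textup{(2)} If $d=3$ and (L) holds, then there are $C,t_0>0$ such that
$S_q(t)\leq CN_q(t\log^2t)$ for all Borel $q$ and all $t\leq t_0$.
\end{thm}

It also identifies the admissible potentials of constant sign.

\begin{cor}\label{potentials}
Let $\nu$ be as in Theorem~\ref{main}. If $q$ has constant sign, then $\tP_t$ has a
kernel satisfying \eqref{est} for every $\eta$ if and only if $q\in\cJ$. If $q\leq0$,
then \eqref{lower} holds for some $c,T>0$ if and only if $N_q(1)<\infty$.
\end{cor}

The proof in \cite{GKS} uses sharp explicit bounds for $p$, which come from \eqref{A}.
We use no off-diagonal bounds for $p$. We represent each large jump as an almost
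uniform point of a ball with a random radius, condition on the radii, and tilt the law
exponentially so that the endpoint of the bridge becomes the mean. Local estimates,
uniform in the tilt and in the radii, then compare the bridge with the tilted process.
The representation by balls (see \cite{BGR}) and Cram\'er's tilting are classical. For
the Laplacian, tilting produces the constant drifts used in \cite{MS,Zhang}.

The letters $c,C$ denote positive constants which may change from line to line, and
$\approx$ means that the ratio of the two sides lies between two such constants. We
use the same letter for a density and for the corresponding measure.

\section{Preliminaries}

The function $h$ is continuous and strictly decreasing, $h(0+)=\infty$,
$h'(r)=-2K(r)/r$, and $r^2h(r)$ is non-decreasing. By \eqref{profile},
\begin{equation}\label{basic}
 r^df(r)\leq CK(r),\qquad \int_{B_r}(u\cdot z)^2\nu(z)\,dz\approx|u|^2r^2K(r).
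\end{equation}
Corollary~3 of \cite{BGR}, applied to the L\'evy density $f(|z|)$, gives
\begin{equation}\label{symbol}
 \Phi(u):=\int(1-\cos u\cdot z)\nu(z)\,dz\approx h(1/|u|),\qquad u\neq0 .
\end{equation}
These constants depend only on $d$ and $C_0$. By the Markov property, $N_q$ is
subadditive. The next lemma is essentially known (see \cite{BGR} for part (2) in the
isotropic case), and we include its short proof.

\begin{lem}\label{scaling}
\textup{(1)} If (L) holds, then $h(r)\geq(R/r)^\alpha h(R)$ for $r\leq R\leq1$, where
$\alpha=2/C_1$. Conversely, such a bound with any $\alpha>0$ and any constant factor
implies (L).

\textup{(2)} (S) holds if and only if $h(r)\leq Cr^df(r)$ for all small $r$. It
implies (L).
\end{lem}

\begin{proof}
(1) Integrate $-rh'/h=2K/h\geq\alpha$. Conversely, if $h(\varepsilon r)\geq2h(r)$, then
$2h(r)\leq\varepsilon^{-2}K(r)+h(r)$.

(2) Integrating the bounds in (S) gives $K(r)+\nu(B_{r_0}\setminus B_r)\leq Cr^df(r)$.
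Also $r^df(r)\to\infty$ as $r\to0$, so $h(r)\leq Cr^df(r)$ for small $r$. Now assume
this inequality. By \eqref{basic}, $h(r)\approx K(r)\approx r^df(r)$ for small $r$,
which gives (L). Moreover $h(r)-K(r)\geq cr^df(2r)\geq ch(2r)\geq ch(r)$. Thus
$-rh'/h$ stays in a compact subset of $(0,2)$ for small $r$, and (S) follows by
integration.
\end{proof}

Under (L) we have $\Phi(u)\geq c|u|^\alpha$ for $|u|\geq1$, so $p(t,\cdot)$ is bounded
and continuous. It is positive, because $X$ has an independent compound Poisson
component with jumps uniform on a small ball. Hence
\begin{equation}\label{Sformula}
 S_q(t)=\sup_{x,y\in\Rd}\int_0^t\!\!\int_{\Rd}
 \frac{p(s,z-x)\,p(t-s,y-z)}{p(t,y-x)}\,|q(z)|\,dz\,ds .
\end{equation}
The essential supremum is a supremum here, since the integral is lower semicontinuous
in $y$.

For $r>0$ let $X^{(r)}_s=r^{-1}X_{s/h(r)}$. This process has L\'evy density
$r^d\nu(r\,\cdot)/h(r)$ and profile $r^df(r\,\cdot)/h(r)$, and its function $h$
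equals $1$ at $1$. Its functionals $N$ and $S$ for the potential $q(r\,\cdot)/h(r)$ at
time $s$ are $N_q(s/h(r))$ and $S_q(s/h(r))$. We call $\nu$, or $X$,
\emph{normalized} if (L) holds and $h(1)=1$. If $h\leq C_1K$ on $(0,r]$, then
$X^{(r)}$ is normalized, with the same $C_0$ and $C_1$.

A \emph{ball density of radius $R$} is an even probability density
$\beta_R\approx R^{-d}\one_{B_R}$, with constants depending only on $d$ and $C_0$.

\begin{lem}\label{split}
Let $\rho>0$. Put $\nu''=\nu$ outside $B_\rho$, $\nu''=f(\rho)/(2C_0)$ on $B_\rho$,
and $\nu'=\nu-\nu''$. Then
$\frac12\nu\one_{B_\rho}\leq\nu'\leq\nu\one_{B_\rho}$, and
$\nu''=\int_{[\rho,\infty)}\beta_R\,n(dR)$ a.e.\ for a finite measure $n$ and ball
densities $\beta_R$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{profile}. We have
$\nu''(z)=\zeta(z)f(|z|\vee\rho)$ with $\zeta$ even and
$(2C_0)^{-1}\leq\zeta\leq C_0$. For a.e.\ $z$,
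$$
 f(|z|\vee\rho)=\int_0^{f(\rho)}\one_{B_{R(\ell)}}(z)\,d\ell,\qquad
 R(\ell)=\sup\{r:f(r)>\ell\}\in[\rho,\infty).
$$
It remains to take $\beta_R$ proportional to $\zeta\one_{B_R}$.
\end{proof}

Thus a jump governed by $\nu''$ can be produced by drawing first its \emph{radius} $R$
and then a point with density $\beta_R$.

\section{Tilted densities}

In this section and in Proposition~\ref{key}, constants depend only on $d,C_0,C_1$
unless indicated otherwise. The \emph{tilt} of a probability law by $\xi\in\Rd$ is
obtained by multiplying it by $e^{\xi\cdot z}$ and normalizing. Tilting commutes with
convolution.

Write $z=(z_1,z')\in\R\times\R^{d-1}$. For a pair $\sigma=(a,b)$ of positive numbers put
$$
 \|z\|_\sigma=\frac{|z_1|}a+\frac{|z'|}b,\qquad|\sigma|=ab^{d-1},\qquad
 \bigoplus_i(a_i,b_i)=\Big(\big(\textstyle\sum_ia_i^2\big)^{1/2},
 \big(\textstyle\sum_ib_i^2\big)^{1/2}\Big).
$$
For $d=1$ the second entry plays no role. A random vector $Y$ has \emph{upper type
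$\sigma$}, with constant $\kappa\geq1$, if $Y-\E Y$ has a density $F$ such that
\begin{equation}\label{type}
 F(z)\leq\kappa|\sigma|^{-1}e^{-\|z\|_\sigma/\kappa}.
\end{equation}
It has \emph{type $\sigma$} if in addition $F(z)\geq(\kappa|\sigma|)^{-1}$ for
$\|z\|_\sigma\leq1/\kappa$.

We use a theorem of Bobkov and Chistyakov \cite[Theorem~1]{BC}: if independent vectors
in $\R^k$ have densities bounded by $M_1,\dots,M_n$, then their sum has a density
bounded by
\begin{equation}\label{BC}
 e^{k/2}\Big(\sum_iM_i^{-2/k}\Big)^{-k/2}.
\end{equation}

\begin{lem}\label{sums}
Let $Y_1,\dots,Y_n$ be independent, of (upper) types $\sigma_i=(a_i,b_i)$ with constant
$\kappa$. Then $\sum_iY_i$ has (upper) type $\bigoplus_i\sigma_i$, with a constant
depending only on $d$ and $\kappa$.
\end{lem}

\begin{proof}
We may assume that $\E Y_i=0$ and, after rescaling $z_1$ and $z'$, that
$\sum a_i^2=\sum b_i^2=1$. Let $F_i$ be the density of $Y_i$ and $F$ that of the sum.

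\emph{Upper bound.} We first show that $F\leq C$, using only \eqref{type} for the
$F_i$ and not the centering. For $d=1$ this is \eqref{BC}, so let $k=d-1\geq1$. Let
$g_i\leq C/a_i$ be the density of the first coordinate of $Y_i$, and put
$\bar g_i(y)=\kappa a_i^{-1}e^{-|y|/(\kappa a_i)}$. Given the first coordinates $y_i$,
the vectors $Y_i'$ are independent, with densities bounded by $b_i^{-k}Q_i$, where
$Q_i=\bar g_i(y_i)/g_i(y_i)$. By \eqref{BC} and Jensen's inequality, the conditional
density of $\sum Y_i'$ is at most
$$
 C\Big(\sum_ib_i^2Q_i^{-2/k}\Big)^{-k/2}\leq C\sum_ib_i^2Q_i .
$$
Hence $F(z)\leq C\sum_ib_i^2G_i(z_1)$, where $G_i$ is the convolution of $\bar g_i$
with all $g_j$, $j\neq i$. By \eqref{BC} on the line, $G_i\leq C$. So $F\leq C$.

Let $|\eta|=1/(2\kappa)$. Since $Y_i$ is centered,
$1\leq\E e^{\eta\cdot Y_i}\leq1+C(a_i^2+b_i^2)$. The tilt of $F_i$ by $\eta$ therefore
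satisfies \eqref{type} with $2\kappa$. Applying the above to these tilts, we get
$e^{\eta\cdot z}F(z)\leq C\prod_i\E e^{\eta\cdot Y_i}\leq C$. Taking $\eta$ along the
coordinate axes gives $F(z)\leq Ce^{-c|z|}$.

\emph{Lower bound.} We extract uniform components, a standard device in local limit
theorems. Let $u_i$ be the uniform density on
$[-ca_i,ca_i]\times[-cb_i,cb_i]^{d-1}$. For small $c$ and $\varepsilon$ we have
$\varepsilon u_i\leq F_i/2$. Thus $F_i=\varepsilon u_i+(1-\varepsilon)F_i^*$, where
$F_i^*$ is centered and of type $\sigma_i$ with constant $2\kappa$. So $F$ is a mixture
of the laws of $U_A+W_A$. Here the random set $A$ contains each index independently
with probability $\varepsilon$, $U_A$ is a sum of vectors with densities $u_i$,
$i\in A$, and $W_A$ is a sum of vectors with densities $F_i^*$, $i\notin A$, all
independent.

The product $(\sum_Aa_i^2)(\sum_Ab_i^2)$ is at most $1$ and has mean at least
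$\varepsilon^2$. So with probability at least $\varepsilon^2/2$ both factors are at
least $\varepsilon^2/2$. Fix such a set $A$. The coordinates of $U_A$ are independent,
symmetric and unimodal. They have bounded variances and, by \eqref{BC}, bounded
densities. Hence the density of $U_A$ is at least $c$ on a ball $B_{2\delta}$, with
$\delta=\delta(d,\kappa)$.

It remains to show that $\PP(|W_A|<\delta)\geq c$. Let $\tau\in(0,1)$. At most
$2/\tau^2$ indices have $a_i\vee b_i>\tau$, and each of the corresponding summands
lies in $B_{\delta\tau^2/4}$ with probability at least $c(\tau)$. The third absolute
moments of the other summands add up to at most $C\tau$. Let $W$ be their sum, and let
$G$ be a centered Gaussian vector with the same covariance, which is at most $CI$. Take
a smooth $\chi$ with $\one_{B_{\delta/4}}\leq\chi\leq\one_{B_{\delta/2}}$. Lindeberg's
replacement argument gives $\E\chi(W)\geq\E\chi(G)-C\tau\geq c-C\tau$. A small $\tau$
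completes the proof.
\end{proof}

In the next two lemmas $\xi=|\xi|e_1$, and the constants do not depend on $\xi$.

\begin{lem}\label{ball}
Let the law of $Y$ be the tilt by $\xi$ of a ball density of radius $R$. Then $Y$ has
type $\sigma(R)=(a,b)$, where $a=R\wedge|\xi|^{-1}$ and $b=\sqrt{Ra}$. If $R|\xi|\geq1$,
then $e_1\cdot\E Y\geq cR$.
\end{lem}

\begin{proof}
Substitute $z=(R-ay_1,by')$. The ball becomes the convex set
$D=\{|y'|^2<2y_1-ay_1^2/R\}$, and
$$
 \{|y'|^2<y_1<1\}\subset D\subset\{|y'|^2<2y_1\}.
$$
Either $a|\xi|=1$, or $a|\xi|<1$ and $y_1<2$ on $D$. In both cases the density in the
variable $y$ is comparable to $e^{-y_1}\one_D\leq Ce^{-c|y|}$. So its mean $\bar y$ is
bounded, and its one-dimensional marginal densities are bounded. If $\ell$ is affine,
$|\nabla\ell|=1$ and $\ell\geq0$ on $D$, then $\ell(\bar y)\geq c$, as the mean of a
non-negative variable with bounded density. By convexity $B(\bar y,c)\subset D$, which
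proves the first claim.

The number $e_1\cdot\E Y$ is non-decreasing in $|\xi|$. For $|\xi|=1/R$ it equals
$\int z_1\sinh(z_1/R)\beta_R\,dz\big/\int\cosh(z_1/R)\beta_R\,dz\geq cR$.
\end{proof}

Fix a non-zero, smooth, even function $\chi_*\geq0$ supported in $B_{1/2}$, and put
\begin{equation}\label{g}
 g(z)=\int e^{iu\cdot z}(\chi_**\chi_*)(u)\,du .
\end{equation}
Then $g$ is a non-negative Schwartz function, and $g\geq c$ on $B_1$.

\begin{lem}\label{small}
Let $\nu$ be normalized, and let $\bar\nu$ be even with
$\frac14\nu\one_{B_1}\leq\bar\nu\leq\nu\one_{B_1}$. Take the law, at a time
$s\in[\frac12,2]$, of the symmetric pure-jump L\'evy process with L\'evy density
$\bar\nu$. Its tilt by $\xi$ has type $\bar\sigma=(\bar a,\bar b)$, where
$$
 \bar a^2=\int z_1^2e^{\xi\cdot z}\bar\nu(z)\,dz,\qquad
 \bar b^2=\int|z'|^2e^{\xi\cdot z}\bar\nu(z)\,dz
$$
(we put $\bar b=1$ if $d=1$). Moreover $\bar a,\bar b\geq c$, and $\bar a,\bar b\leq C$
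if $|\xi|\leq1$.
\end{lem}

\begin{proof}
The tilted law is infinitely divisible, with L\'evy density
$\pi=se^{\xi\cdot z}\bar\nu$ and covariance $\Sigma=\int zz^T\pi(dz)$. By
\eqref{profile}, $u\cdot\Sigma u\approx\bar a^2u_1^2+\bar b^2|u'|^2$. In integrals of
even functions, $e^{\xi\cdot z}$ may be replaced by $\cosh\xi\cdot z\geq1$. Since
$K(1)\approx1$, this gives the last assertion and $\Sigma\geq cI$. Put
$D=(\det\Sigma)^{-1/2}\approx|\bar\sigma|^{-1}$, and let $F$ be the density of the
centered tilted law.

\emph{Step 1: upper bound.} Let $\psi(u)=\int(1-\cos u\cdot z)\pi(dz)$. Then
$\psi(u)\geq c\,u\cdot\Sigma u$ for $|u|\leq1$, and
$\psi(u)\geq cK(1/|u|)\geq c|u|^\alpha$ for $|u|\geq1$. Tile $\Rd$ by closed cubes $Q$
of diameter $1$, and let $u_Q$ minimize $\psi$ on $Q$. For $u\in Q$ we have
$\psi(u-u_Q)\leq2\psi(u)+2\psi(u_Q)\leq4\psi(u)$. Therefore
$$
 \sup F\leq\int e^{-\psi(u)}du
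 \leq\sum_Qe^{-\psi(u_Q)/2}\int_{|u|\leq1}e^{-\psi(u)/8}du\leq CD .
$$
Let $|\Sigma^{1/2}\eta|\leq c$, with $c$ so small that $|\eta|\leq1$. A further tilt by
$\eta$ changes $\pi$ by a bounded factor, so the same bound holds for it. Also
$\log\int e^{\eta\cdot z}F(z)\,dz\leq\eta\cdot\Sigma\eta\leq C$. Hence
$e^{\eta\cdot z}F(z)\leq CD$ for all such $\eta$, which gives upper type $\bar\sigma$.

\emph{Step 2: lower bound for large balls.} We find $\varepsilon,A>0$ with the following
property. If $W$ is centered and infinitely divisible, without Gaussian part and with
L\'evy density between $\pi/2$ and $\pi$, then
\begin{equation}\label{coarse}
 \PP(|W-y|<A)\geq cD\qquad\text{whenever }|\Sigma^{-1/2}y|\leq\varepsilon .
\end{equation}
Let $\varepsilon\in(0,1)$ and $w(u)=\varepsilon^2\E(u\cdot W)^2$. The jumps are bounded
by $1$. So for $|u|\leq1$ Taylor's formula gives
$\E e^{i\varepsilon u\cdot W}=e^{-w/2+\zeta}$ with $|\zeta|\leq\varepsilon w/6$. For $y$
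as in \eqref{coarse} we have $|\varepsilon u\cdot y|\leq\varepsilon\sqrt{2w}$. Thus
$$
 \big|\E e^{i\varepsilon u\cdot(W-y)}-e^{-w/2}\big|\leq C\varepsilon e^{-w/4},
 \qquad|u|\leq1 .
$$
Put $J=\int_{B_1}e^{-w/4}du$. Since $\chi_**\chi_*\geq c$ near $0$, a dilation shows
that $\int(\chi_**\chi_*)e^{-w/2}du\geq cJ$. So
$\E g(\varepsilon(W-y))\geq(c-C\varepsilon)J$, and we fix $\varepsilon$ such that this
is at least $cJ$.

For every $v\in\Rd$ we also have $\E g(\varepsilon W-v)\leq CJ$, and hence
$\PP(\varepsilon W\in B(v,1))\leq CJ$. As $g$ decays rapidly, for large $A$ the event
$|W-y|\geq A$ contributes at most half of the lower bound for
$\E g(\varepsilon(W-y))$. Thus $\PP(|W-y|<A)\geq cJ$. Finally $J\geq cD$, because
$\Sigma\geq cI$.

\emph{Step 3: a smoothing component.} We find a L\'evy density $\pi'\leq\pi/2$ whose
centered infinitely divisible law dominates $c\one_{B_A}dz$. Together with
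\eqref{coarse} for $\pi-\pi'$, this gives $F(y)\geq cD$ for
$|\Sigma^{-1/2}y|\leq\varepsilon$ and ends the proof. Let $r\in(0,1)$.

Suppose first that $\int_{B_r}|z|^2\nu\,dz\geq K(1)/2$. Take
$\pi'=\frac1{16}\nu\one_{\{|z|<r,\ z_1>0\}}$. The following bounds are uniform in $r$.
The covariance $\Sigma'$ is comparable to $I$. The real part of the characteristic
exponent is at least $c|u|^2$ for $|u|\leq1/r$, and at least
$cK(1/|u|)\geq c|u|^\alpha$ otherwise. The exponent differs from $u\cdot\Sigma'u/2$ by at
most $Cr|u|^3$. By Fourier inversion, the density differs from the Gaussian density with
covariance $\Sigma'$ by at most $Cr$. We fix $r$, depending only on $A,d,C_0,C_1$, so
small that this gives the required bound on $B_A$.

In the opposite case $\int_{B_1\setminus B_r}|z|^2\nu\,dz\geq c$. So $f(r)\geq c$ and
$\pi\geq ce^{\xi\cdot z}$ on $B_r$. Fix an integer $n\geq2$ with $nr>8A$. The $n$-fold
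convolution of the uniform law on $B_{r/4}$ is bounded below on $B_A$. If $|\xi|$
exceeds a suitable constant, let $\pi'$ be $n$ times the uniform law on
$B(re_1/2,r/4)$. Otherwise let $\pi'$ be a small constant times the uniform law on
$B_{r/4}$. In both cases $\pi'\leq\pi/2$, and the term with exactly $n$ jumps in the
centered compound Poisson law is a constant times the above convolution.
\end{proof}

Let $\nu$ be normalized. Apply Lemma~\ref{split} with $\rho=1$, and Lemma~\ref{small}
with $\bar\nu=\nu'$ and $\xi=0$. Since $\nu''(\Rd)\leq C$, we obtain $c_0\in(0,1)$ such
that
\begin{equation}\label{near}
 p(s,z)\geq c,\qquad \tfrac12\leq s\leq1,\quad|z|\leq c_0 .
\end{equation}
In particular $\sup_y\int_{B(y,1)}|q|\,dz\leq CN_q(1)$. Summing over unit cubes, we get
for all $\sigma=(a,b)$ and $m\in\Rd$
\begin{equation}\label{cubes}
 \int|\sigma|^{-1}e^{-c\|z-m\|_\sigma}|q(z)|\,dz
 \leq C(1+a^{-1})(1+b^{-1})^{d-1}N_q(1).
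\end{equation}

\section{Perturbation}

The next proposition is the central estimate of the paper.

\begin{prop}\label{key}
Let $\nu$ be normalized and let $q$ be a Borel function.
\begin{itemize}
\item[\textup{(a)}] If $d\leq2$, then $S_q(1)\leq CN_q(1)$.
\item[\textup{(b)}] If $f(1)>0$, then $S_q(1)\leq C(1+1/f(1))N_q(1)$.
\item[\textup{(c)}] Let $d=3$, $f(1)>0$ and $\Theta=4\log(e+1/f(1))$. If $h\leq C_1K$ on
$(0,\Theta]$, then $S_q(1)\leq CN_q(\Theta^2)$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $q\geq0$. Translations and the reflection $z\mapsto-z$ of $q$ do not
change $N_q$. By \eqref{Sformula} and time reversal, it suffices to bound
\begin{equation}\label{half}
 \int_0^{1/2}\!\!\int\frac{p(s,z)\,p(1-s,x-z)}{p(1,x)}\,q(z)\,dz\,ds
\end{equation}
for each $x\in\Rd$.

\medskip
\emph{Step 1: conditioning and tilting.} Lemma~\ref{split} with $\rho=1$ gives
$\nu=\bar\nu+\nu_2$, where $\bar\nu=\nu'$. We call the jumps governed by $\nu_2$
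\emph{large}. Let $\omega$ be the finite list of their times in $(0,1)$, which are
distinct, and of their radii. Given $\omega$, the process $X$ is the sum of a L\'evy
process $Z$ with L\'evy density $\bar\nu$ and of independent jumps with ball densities
at fixed times.

Let $F_s$ and $\widehat F_s$ be the conditional densities of $X_s$ and $X_1-X_s$. Like
the densities of $Z$, they are continuous and positive. They depend on independent
parts of $\omega$. So the numerator and the denominator in \eqref{half} are the averages
over $\omega$ of $F_s(z)\widehat F_s(x-z)$ and of $F_1(x)$. It is therefore enough to
bound
$$
 I=\int_0^{1/2}\!\!\int\frac{F_s(z)\widehat F_s(x-z)}{F_1(x)}\,q(z)\,dz\,ds
$$
uniformly in $\omega$ and $x$. We fix both.

The function $\xi\mapsto\int e^{\xi\cdot(z-x)}F_1(z)\,dz$ is finite and smooth, and it
tends to infinity as $|\xi|\to\infty$. Let $\xi$ be a minimum point. Tilting all three
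densities by $\xi$ does not change $I$. \emph{From now on $X$, $Z$, $F_s$ and
$\widehat F_s$ refer to the tilted conditional law, and $\bE$ is its expectation.} Then
$\bE X_1=x$. Our assumptions are invariant under rotations, so we take $\xi=|\xi|e_1$.

Let $\sigma_*=(a_*,b_*)$ be the $\oplus$-sum of $\bar\sigma$ and of the types $\sigma(R)$
of all large jumps. Define $\widehat\sigma_s=(\widehat a_s,\widehat b_s)$ in the same way
from the large jumps after time $s$. For $s\leq1/2$, Lemmas~\ref{sums}--\ref{small} give
\begin{equation}\label{ratio}
 \frac{\widehat F_s(x-z)}{F_1(x)}\leq C\,\frac{|\sigma_*|}{|\widehat\sigma_s|}\,
 e^{-c\|z-\bE X_s\|_{\widehat\sigma_s}},\qquad\widehat a_s,\widehat b_s\geq c .
\end{equation}

\medskip
\emph{Step 2: the scale of the tilt.} Put
$$
 \theta=1\vee|\xi|,\qquad\rho=1/\theta,\qquad H=h(\rho)\geq1 .
$$
The density $\bar\nu$ has profile $f\one_{(0,1)}$, with constant $2C_0$.
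Lemma~\ref{split} at the radius $\rho$ gives $\bar\nu=\nu_0+\nu_1$, where
$$
 \tfrac14\nu\one_{B_\rho}\leq\nu_0\leq\nu\one_{B_\rho},\qquad
 (\nu-\nu_0)(\Rd)\leq\nu(B_\rho^c)+C\rho^df(\rho)\leq CH ,
$$
and $\nu_1=0$ if $\theta=1$. Accordingly, $Z$ is the independent sum of a process $Z^0$
and of a compound Poisson process with L\'evy density $e^{\xi\cdot z}\nu_1$, whose jumps
we call \emph{medium}. Given its radius $R\geq\rho$, a medium jump has a tilted ball
density. Let $\lambda=\int\cosh(\xi\cdot z)\nu_1(dz)$ be the rate of the medium jumps,
and let $\mu=H+\lambda$. We claim that
\begin{equation}\label{mu}
 \mu\geq c\,\theta^2,\qquad\mu\geq cf(1)e^{\theta/2}.
\end{equation}
Indeed, $\theta^2\int z_1^2\nu_0(dz)\leq H$,
$\theta^2\int z_1^2\nu_1(dz)\leq2\lambda$ and $\int z_1^2\bar\nu(dz)\geq c$. This gives
the first bound. The second one is clear for $\theta\leq2$, since $f(1)\leq C$. For
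$\theta>2$ it holds because $\nu_1\geq cf(1)$ on $B_1\cap\{z_1>1/2\}$.

The process $Z^0$ is the tilt of the symmetric process $U$ with L\'evy density $\nu_0$.
If $|\eta|\leq M\theta$, then $\int(\cosh\eta\cdot z-1)\nu_0(dz)\leq C(M)H$. Doob's
inequality and $\E e^{\xi\cdot U_s}\geq1$ give, for every $M>0$,
\begin{equation}\label{moments}
 \E\exp\Big(M\theta\sup_{s\leq1/H}|U_s|\Big)\leq C(M),\qquad
 \bE\varphi(Z_s^0)\leq\E\big[e^{\theta|U_s|}\varphi(U_s)\big]\quad(\varphi\geq0).
\end{equation}

Let $\cG$ be the $\sigma$-field generated by the times and radii of the medium jumps. Let
$(s_i,R_i)$ list the times and radii of the medium and large jumps together. Put
$m_s=\bE[X_s\,|\,\cG]$ and
\begin{gather*}
 w_s=Hs+\#\{i:s_i\leq s\},\qquad v_s=Hs+\theta\sum_{s_i\leq s}R_i,\\
 \sigma_s=(a_s,b_s)=\big(\rho\sqrt{Hs},\rho\sqrt{Hs}\big)\oplus
 \bigoplus_{s_i\leq s}\sigma(R_i).
\end{gather*}
Then
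\begin{equation}\label{scales}
 b_s\geq a_s\geq\rho\sqrt{w_s},\qquad a_*\leq a_s+\widehat a_s,\qquad
 b_*\leq b_s+\widehat b_s .
\end{equation}
The density $F_s^{\cG}$ of $X_s$ given $\cG$ satisfies $F_s=\bE F_s^{\cG}$, and
\begin{equation}\label{cond}
 F_s^{\cG}(z)\leq C|\sigma_s|^{-1}e^{-c\|z-m_s\|_{\sigma_s}}\qquad\text{if }w_s\geq1 .
\end{equation}
To see this when $Hs\geq1$, split $Z_s^0$ into $\lfloor Hs\rfloor$ increments over times
in $[1/H,2/H]$. Each has type $(\rho,\rho)$, by Lemma~\ref{small} for the process
normalized at the radius $\rho$, with tilt $\rho\xi$. Then apply Lemmas~\ref{sums} and
\ref{ball}. When $Hs<1$, at least one $s_i$ is at most $s$, and the sum of these jumps
alone has upper type $\sigma_s$. Adding $Z^0_s$ preserves this, by \eqref{moments} and
$b_s\geq a_s\geq\rho$.

Let $\Gamma_s$ be a non-negative Borel function of $(w_s,v_s,\sigma_s,m_s)$, and let
$\Gamma_{s-}$ be the same function of the left limits. These processes are adapted to
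the marked Poisson process of the medium jumps. The compensation formula gives
\begin{equation}\label{clock}
 \bE\int_0^{1/2}\Gamma_s\,ds\leq\frac1\mu\,\bE\int_{(0,1/2]}\Gamma_{s-}\,dw_s ,
\end{equation}
since the large jumps only increase the right-hand side. Almost surely all jumps of $w$
equal $1$, so
\begin{equation}\label{two}
 \int\one_{\{j\leq w_{s-}<j+1\}}\,dw_s\leq2,\qquad j\in\N .
\end{equation}

We insert $F_s=\bE F_s^{\cG}$ in $I$ and write $I=I_1+I_2+I_3$. The term $I_1$
corresponds to the event $w_s<1$. For $d\geq2$, the terms $I_2$ and $I_3$ correspond to
$\{w_s\geq1,\ b_s\geq1\}$ and $\{w_s\geq1,\ b_s<1\}$. For $d=1$, the term $I_2$
corresponds to $w_s\geq1$, and $I_3=0$. In $I_1$ and $I_3$ we have $a_s\leq b_s<1$. By
\eqref{scales}, the ratio in \eqref{ratio} is then at most $C$.

\medskip
\emph{Step 3: the term $I_1$.} If $w_s<1$, then $s<1/H$ and $X_s=Z^0_s$. The bound on
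the mass of $\nu-\nu_0$ shows that the density of $U_s$ is at most $Cp(s,\cdot)$ for
$s\leq1/H$. Let $\tau_j=\inf\{s\geq0:\theta|U_s|\geq j\}$. By \eqref{moments},
$\PP(\tau_j\leq1/H)\leq Ce^{-2j}$. The strong Markov property gives
$$
 I_1\leq C\,\E\int_0^{1/H}e^{\theta|U_s|}q(U_s)\,ds
 \leq C\sum_{j\geq0}e^{j+1}\,\PP(\tau_j\leq1/H)\,N_q(1)\leq CN_q(1).
$$

\medskip
\emph{Step 4: the term $I_2$.} Put
$\sigma'=(a_s\wedge\widehat a_s,\ b_s\wedge\widehat b_s)$. By \eqref{scales},
$|\sigma_*|/(|\sigma_s||\widehat\sigma_s|)\leq C/|\sigma'|$. Multiply \eqref{ratio} by
\eqref{cond}. For each of $z_1$ and $z'$, keep only the exponential factor with the
smaller scale. The product is then at most $C|\sigma'|^{-1}e^{-c\|z-m\|_{\sigma'}}$ for
some $m\in\Rd$. By \eqref{cubes}, its integral against $q$ is at most
$$
 C(1+a_s^{-1})N_q(1)\leq
 C\big(1+\theta w_s^{-1/2}\one_{\{w_s\leq\theta^2\}}\big)N_q(1).
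$$
Now \eqref{clock}, \eqref{two} and \eqref{mu} give
$$
 I_2\leq C\Big(1+\frac\theta\mu\sum_{1\leq j\leq\theta^2}j^{-1/2}\Big)N_q(1)\leq CN_q(1).
$$
This proves the proposition for $d=1$. From now on $d\geq2$.

\medskip
\emph{Step 5: a first bound for $I_3$.} In $I_3$ we have $1\leq w_s<\theta^2$, so we may
assume that $\theta=|\xi|>1$. By \eqref{cond} and \eqref{cubes},
$\int F_s^{\cG}q\,dz\leq C\theta^dN_q(1)$. By \eqref{clock}, \eqref{two} and \eqref{mu},
if $f(1)>0$ then
$$
 I_3\leq C\,\frac{\theta^{d+2}}\mu\,N_q(1)\leq C\,\frac{e^{-\theta/4}}{f(1)}\,N_q(1).
$$
This proves (b). It also proves the bound in (c) when $\theta\geq\Theta$.

\medskip
\emph{Step 6: the effect of the drift.} As $\theta=|\xi|$, we have
$a_s=\rho\sqrt{w_s}$ and $b_s=\rho\sqrt{v_s}$. Thus $1\leq w_s\leq v_s<\theta^2$ in
$I_3$. Define
$$
 k_s(z)=\one_{\{w_s\geq1,\ v_s<\theta^2\}}\,
 \frac{\theta^d}{w_s^{1/2}v_s^{(d-1)/2}}
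 \exp\Big(-\frac{c\theta|z_1-e_1\cdot m_s|}{\sqrt{w_s}}
 -\frac{c\theta|z-m_s|}{\sqrt{v_s}}\Big).
$$
For small $c$, \eqref{cond} and \eqref{clock} give
\begin{equation}\label{I3}
 I_3\leq\frac C\mu\,\bE\int q(z)\int_{(0,1/2]}k_{s-}(z)\,dw_s\,dz .
\end{equation}

The mean velocity of $Z^0$ is $\int z\sinh(\theta z_1)\nu_0(dz)$. Its length is at most
$C\rho H$. By \eqref{basic} and (L), its first coordinate is at least $c\rho H$. The
mean of a jump of radius $R_i$ has length at most $R_i$, and its first coordinate is at
least $cR_i$ by Lemma~\ref{ball}. Hence, for $s<s'$,
\begin{equation}\label{drift}
 \theta\,e_1\cdot(m_{s'}-m_s)\geq c(w_{s'}-w_s),\qquad
 \theta|m_{s'}-m_s|\leq C(v_{s'}-v_s).
\end{equation}
So $w_{s-}$ is a Lipschitz function of $\theta\,e_1\cdot m_{s-}$. Extend this function to
$\R$ with the same Lipschitz constant, and let $w^*$ be its value at $\theta z_1$. Then
$\theta|z_1-e_1\cdot m_{s-}|\geq c|w^*-w_{s-}|$ for all $s$. By \eqref{two},
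\begin{equation}\label{local}
 \int\frac{\one_{\{w_{s-}\geq1\}}}{\sqrt{w_{s-}}}
 \exp\Big(-\frac{c\theta|z_1-e_1\cdot m_{s-}|}{\sqrt{w_{s-}}}\Big)dw_s
 \leq C\sum_{j\geq1}\frac{e^{-c|w^*-j|/\sqrt j}}{\sqrt j}\leq C .
\end{equation}
For the last bound, note that $j\approx w^*$ if $|w^*-j|<j/2$, and that the other terms
are at most $e^{-c\sqrt j}$.

Let $V\geq1$ and $\sqrt V\leq\Delta\leq V$. By \eqref{drift}, the points $m_{s-}$ with
$V\leq v_{s-}\leq V+\Delta$ lie within distance $C\Delta/\theta$ of one point $m$. If
$\Delta=V$, we may take $m=0$. At these times $\sqrt{v_{s-}}\leq2\Delta$. So
\eqref{local} gives, almost surely and for all $z$,
\begin{equation}\label{block}
 \int\one_{\{V\leq v_{s-}\leq V+\Delta\}}\,k_{s-}(z)\,dw_s
 \leq C\theta^dV^{-(d-1)/2}e^{-c\theta|z-m|/\Delta}.
\end{equation}

\medskip
\emph{Step 7: $d=2$.} Cover $[1,\theta^2]$ by the intervals $[V,V+\Delta]$ with
$V=\Delta=2^j\leq\theta$, $j\geq0$, and with $V=j\theta$, $\Delta=\theta$,
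$1\leq j\leq\theta$. Since $\Delta\leq\theta$, \eqref{cubes} gives
$\int e^{-c\theta|z-m|/\Delta}q(z)\,dz\leq CN_q(1)$. The sum of $V^{-1/2}$ over these
intervals is bounded. By \eqref{I3}, \eqref{block} and \eqref{mu},
$I_3\leq C\theta^2\mu^{-1}N_q(1)\leq CN_q(1)$. This proves (a).

\medskip
\emph{Step 8: $d=3$ and $\theta\leq\Theta$.} Summing \eqref{block} over
$V=\Delta=2^j\leq\theta^2$, with $m=0$, gives
$\int k_{s-}(z)\,dw_s\leq C\theta^2|z|^{-1}e^{-c|z|/\theta}$. Covering $\R^3$ by balls
of radius $c_0\theta$, we obtain
\begin{equation}\label{Newton}
 I_3\leq\frac{C\theta^2}\mu\,\sup_y\int_{|z|<c_0\theta}\frac{q(y+z)}{|z|}\,dz .
\end{equation}
For $0<|z|<c_0\theta$, apply \eqref{near} to the original process normalized at the
radius $r=|z|/c_0$. This is allowed because $r\leq\Theta$. Since
$1/h(r)\leq1/h(\theta)\leq\theta^2$,
$$
 \int_0^{\theta^2}p(s,z)\,ds\geq\frac c{r^3h(r)}\geq\frac c{|z|\,\theta^2h(\theta)} .
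$$
By the assumption in (c) and by \eqref{mu},
$$
 \theta^2h(\theta)\leq C_1\int_{B_\theta}|z|^2\nu(z)\,dz
 \leq C\big(1+f(1)\theta^5\big)\leq C\mu/\theta^2 .
$$
So \eqref{Newton} gives $I_3\leq CN_q(\theta^2)\leq CN_q(\Theta^2)$. This proves (c).
\end{proof}

\begin{proof}[Proof of the bounds in Theorem~\ref{bridge}]
For small $t$ let $r\leq1$ solve $th(r)=1$. We apply Proposition~\ref{key} to $X^{(r)}$,
whose profile at $1$ equals $r^df(r)/h(r)$. Part (a) gives \eqref{SN} for $d\leq2$ under
(L). Part (b) and Lemma~\ref{scaling}(2) give \eqref{SN} under (S).

Let $d=3$ and let (L) hold. For small $r$ we have $f(r)\geq1$ and
$cr^{-\alpha}\leq h(r)\leq Cr^{-2}$. Hence $\Theta\leq C\log(1/r)\leq C\log(1/t)$. In
particular $r\Theta\leq1$ for small $t$, so part (c) applies. By subadditivity,
$S_q(t)\leq CN_q(t\Theta^2)\leq CN_q(t\log^2t)$.
\end{proof}

\section{Solution}

The passage from the bridge estimate to the kernel follows \cite{BHJ,BJS}, as in
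\cite{GKS}.

\begin{proof}[Proof of Theorem~\ref{main}]
By the bounds just proved, $S^*(t)=\sup_{s\leq t}S_q(s)\to0$ as $t\to0$. Let
$p_0(t,x,y)=p(t,y-x)$ and
$$
 p_n(t,x,y)=\int_0^t\!\!\int p_{n-1}(s,x,z)q(z)p(t-s,y-z)\,dz\,ds,\qquad
 \tp=\sum_{n\geq0}p_n .
$$
By \eqref{Sformula}, $|p_n|\leq S^*(t)^np_0$. Choose $t_\eta$ with
$S^*(t_\eta)\leq\eta/2$. Then $|\tp/p_0-1|\leq\eta$ for $t\leq t_\eta$.

Write $p_n$ as an integral over $n$ ordered times. Splitting these times at $s$ gives
$$
 p_n(s+t,x,y)=\sum_{k=0}^n\int p_k(s,x,z)p_{n-k}(t,z,y)\,dz .
$$
Applied to $|q|$, this shows that all the integrals and the series converge absolutely
for every $t$, with $\sum|p_n|\leq C(T)p_0$ for $t\leq T$. Applied to $q$, it gives the
Chapman--Kolmogorov equation, and \eqref{est} follows by dividing $t$ into $m$ equal
parts. Reversing the times shows that $\tp$ is symmetric. By the Markov property,
$$
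 \int p_n(t,x,y)\varphi(y)\,dy
 =\frac1{n!}\,\E\Big[\Big(\int_0^tq(x+X_s)\,ds\Big)^n\varphi(x+X_t)\Big],
$$
so $\tp$ is the kernel of $\tP_t$.

For $0<2\varepsilon<t$ the function
$$
 (x,y)\mapsto\iint p(\varepsilon,z-x)\,\tp(t-2\varepsilon,z,w)\,p(\varepsilon,y-w)\,dz\,dw
$$
is continuous, being the convolution of a bounded and an integrable function. By
\eqref{est}, its ratio to the bounded function $\tp(t,\cdot,\cdot)$ tends to $1$
uniformly as $\varepsilon\to0$. Hence $\tp(t,\cdot,\cdot)$ is continuous.

Finally, let $G\psi(s,x)=\int_0^\infty\!\int p(t,y-x)\psi(s+t,y)\,dy\,dt$, and define
$\widetilde G$ in the same way from $\tp$. The function $\psi=(\partial_t+\cL)\phi$ is
bounded and vanishes for large times, and $G\psi=-\phi$ by Dynkin's formula. The
recursion for $p_n$ and Fubini's theorem give
$\widetilde G\psi=G\psi+\widetilde G(qG\psi)=-\phi-\widetilde G(q\phi)$. This is
\eqref{weak}.
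\end{proof}

We record a known link between \eqref{lower} and $S_q$ (compare \cite{BDS}), valid
without (L). Let $q\leq0$. Along each path,
$\int_0^t|q|\exp(-\int_s^t|q|)\,ds\leq1-\exp(-\int_0^t|q|)$. By the Markov property,
\begin{equation}\label{Duhamel}
 \int_0^tP_s\big(|q|\,\tP_{t-s}\varphi\big)\,ds\leq P_t\varphi-\tP_t\varphi
\end{equation}
for bounded $\varphi\geq0$. Therefore
\begin{equation}\label{implies}
 \text{\eqref{lower} implies that } S_q(t)\leq1/c\text{ for }t\leq T .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{potentials}]
Assume \eqref{est}. If $q\geq0$, then $N_q(t_\eta)\leq\sup\tP_{t_\eta}1-1\leq\eta$. If
$q\leq0$, then \eqref{Duhamel} with $\varphi=1$ gives $N_q(t_\eta)\leq\eta/(1-\eta)$. So
$q\in\cJ$, and the converse is Theorem~\ref{main}.

Let $q\leq0$. By \eqref{implies} and subadditivity, \eqref{lower} implies
$N_q(1)<\infty$. Conversely, if $N_q(1)<\infty$, then $S_q$ is bounded near $0$ by the
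bounds in Theorem~\ref{bridge}. Jensen's inequality, conditionally on $X_t$, gives
$\tP_t\varphi\geq e^{-S_q(t)}P_t\varphi$.
\end{proof}

\section{Necessity of the assumptions}

We say that $\nu$ \emph{admits bad potentials} if there is $C$ with the following
property. For every $M>0$ there are $t_n\to0$ and bounded functions $q_n\geq0$, with
supports shrinking to $\{0\}$, such that
$$
 \liminf_nS_{q_n}(t_n)\geq M,\qquad\limsup_nN_{q_n}(t_n)\leq C .
$$
If we can even have $\limsup_nN_{q_n}(1)\leq C$, we speak of \emph{very bad potentials}.

\begin{lem}\label{badL}
If (L) fails, then $\nu$ admits bad potentials. If \eqref{U} holds in addition, then it
admits very bad potentials.
\end{lem}

\begin{proof}
Choose $r_n\to0$ with $K(r_n)/h(r_n)\to0$, and let $X^n=X^{(r_n)}$. The part of $X^n_s$
formed by the jumps shorter than $1$ tends to $0$ in $L^2$. The rate of the other jumps
tends to $1$, and their density tends to $0$ uniformly, by \eqref{basic}. So for
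$s\leq M$,
$$
 \limsup_n\sup_x\PP(|x+X^n_s|<1)\leq e^{-s},\qquad
 \liminf_n\PP(|X_s^n|<1,\ |X_M^n|<1)\geq e^{-M}.
$$
Put $q_n=h(r_n)\one_{B_{r_n}}$ and $t_n=M/h(r_n)$. Then
$\limsup_nN_{q_n}(t_n)\leq1$, while
$$
 \liminf_nS_{q_n}(t_n)\geq\liminf_n\int_0^M
 \PP\big(|X_s^n|<1\ \big|\ |X_M^n|<1\big)\,ds\geq M .
$$

Assume \eqref{U} and write $r=r_n$. By \eqref{symbol},
$\Phi(u)\geq c(r|u|)^\gamma h(r)$ for $1\leq|u|\leq1/r$. We have
$\one_{B_r}\leq Cg(\cdot/r)$, with $g$ from \eqref{g}. Since $\gamma<d$,
\begin{align*}
 N_{q_n}(1)&\leq Ch(r)r^d\int_{|u|\leq1/r}\big(1\wedge\Phi(u)^{-1}\big)\,du\\
 &\leq Ch(r)r^d+Cr^d\int_{|u|\leq1/r}(r|u|)^{-\gamma}du\leq C .\qedhere
\end{align*}
\end{proof}

If (L) holds and (S) fails, then Brownian motion appears as a scaling limit, and we can
transfer its counterexamples. The next lemma is a version of the examples in \cite{BDS}
for $d\geq4$ and in \cite{JS} for $d=3$. We prove it because we need smooth potentials
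with compact support. A superscript $W$ means that $N$ or $S$ is computed for the process
$W$.

\begin{lem}\label{Gauss}
Let $W$ be a Brownian motion with non-degenerate covariance. Let $T=1$ if $d=3$ and
$T=\infty$ if $d\geq4$. For every $M$ there is $0\leq V\in C_c^\infty(\Rd)$ with
$S^W_V(1)\geq M$ and $N^W_V(T)\leq C(d)$.
\end{lem}

\begin{proof}
After a linear change of variables, $W$ is standard. Take
$0\not\equiv\chi\in C_c^\infty((1,2))$ and $\chi_0\in C_c^\infty(\R^{d-1})$, both with
values in $[0,1]$, such that $\chi_0=1$ on the unit ball. For $J\in\N$ and $v>0$ let
$$
 V=\sum_{j=1}^JV_j,\qquad V_j(z)=j^{-1}4^j\chi(4^jz_1/v)\chi_0(2^jz').
$$
Since $\E\chi_0(2^j(x'+W_s'))\leq C(1+4^js)^{-(d-1)/2}$, we have $N^W_{V_j}(T)\leq C$.
Each starting point is at distance at least $v4^{-J}$ from the supports of all but at
most one of the $V_j$. For $d\geq4$ these distant terms contribute at most
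$C(v4^{-J})^{2-d}\|V\|_1\leq C(J)v^{3-d}$. For $d=3$ they contribute at most
$4^J\PP(|W_1|\geq v4^{-J})$. So $N_V^W(T)\leq C(d)$ once $v$ is large.

The bridge from $0$ to $ve_1$ is $sve_1+W^\circ_s$, where $W^\circ$ is the standard
bridge. As $v\to\infty$, the expected integral of $V_j$ along it tends to
$$
 j^{-1}4^j\int_0^1\chi(4^js)\,\E\chi_0\big(2^j(W^\circ_s)'\big)\,ds\geq c/j .
$$
This expectation is continuous in the endpoint. It remains to choose $J$ large and then
$v$ large.
\end{proof}

\begin{lem}\label{badS}
Let (L) hold and (S) fail. Then $\nu$ admits bad potentials if $d=3$, and very bad
potentials if $d\geq4$.
\end{lem}

\begin{proof}
By Lemma~\ref{scaling}(2) there are $r_n\to0$ with $r_n^df(r_n)/h(r_n)\to0$. Let
$\nu_n,f_n,h_n,K_n$ correspond to $X^{(r_n)}$, so that $f_n(1)\to0$. For fixed $A>1$ and
large $n$,
$$
 \nu_n(B_1^c)\leq CA^df_n(1)+h_n(A)\leq o(1)+C_1K_n(A)\leq o(1)+C_1A^{-2}.
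$$
Thus $\nu_n(B_1^c)\to0$ and $K_n(1)\to1$. Let $A_n\to\infty$ so slowly that
$A_n^2\nu_n(B_1^c)$, $\ell_n=A_nr_n$ and $t_n=A_n^2/h(r_n)$ all tend to $0$. The process
$W^n_s=X_{t_ns}/\ell_n$ has characteristic exponent
$$
 \Phi_n(u)=A_n^2\int\big(1-\cos(u\cdot z/A_n)\big)\nu_n(dz)
 =\frac12\int_{B_1}(u\cdot z)^2\nu_n(dz)+o(1).
$$
By \eqref{basic}, along a subsequence $\Phi_n$ converges pointwise to the exponent of a
non-degenerate Brownian motion $W$. By \eqref{symbol},
$\Phi_n(u)\geq cA_n^2h_n(A_n/|u|)\geq c(|u|^2\wedge1)$.

Take $V$ and $T$ from Lemma~\ref{Gauss}, and put $q_n=t_n^{-1}V(\cdot/\ell_n)$. With
$\widehat V$ the Fourier transform of $V$,
$$
 \E\int_0^TV(x+W^n_s)\,ds=(2\pi)^{-d}\int e^{iu\cdot x}\,\widehat V(u)\,
 \frac{1-e^{-T\Phi_n(u)}}{\Phi_n(u)}\,du .
$$
As $d\geq3$, dominated convergence applies, uniformly in $x$. So
$N_{q_n}(t_nT)\to N_V^W(T)\leq C$. For bounded continuous $\varphi\geq0$,
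$$
 \E\Big[\varphi(W_1^n)\int_0^1V(x+W_s^n)\,ds\Big]\leq S_{q_n}(t_n)\,\E\varphi(W_1^n).
$$
The laws of $(W_s^n,W_1^n)$ converge weakly. Passing to the limit, we obtain
$\liminf_nS_{q_n}(t_n)\geq S_V^W(1)\geq M$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{bridge}\textup{(1)}]
Bad potentials are incompatible with \eqref{SN}. So \eqref{SN} implies (L) by
Lemma~\ref{badL}. For $d\geq3$ it then implies (S) by Lemma~\ref{badS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{necessity}]
By Lemmas~\ref{badL} and \ref{badS}, $\nu$ admits very bad potentials. We add them up as
in \cite{BDS,JS}. For each $n$ choose $t_n<1/n$ and a bounded $q_n\geq0$ supported in
$B_{1/n}$, with $N_{q_n}(1)\leq C$ and $S_{q_n}(t_n)\geq4^n$. Put
$q=-\sum_n2^{-n}q_n$ away from the origin, and $q(0)=0$. The value at the origin is
irrelevant, because $X_s$ has a density for $s>0$. For $t\leq1$ and every $k$,
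$$
 N_q(t)\leq t\sum_{n\leq k}\|q_n\|_\infty+C2^{-k}.
$$
Hence $q\in\cJ$. On the other hand $S_q(t_n)\geq2^n$, so \eqref{lower} fails by
\eqref{implies}. The last assertion of the theorem follows from this and
Theorem~\ref{main}.
\end{proof}

\end{document}
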